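# Generalized supergravity on OSP(1|2) and Yang–Baxter deformed WZW models on simple Lie supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all left-invariant backgrounds on OSP(1|2) that solve the graded generalized supergravity equations, with no ansatz for the supervector fields $I$ and $Z$. They form six classes: the Wess–Zumino–Witten (WZW) point, a Ricci-flat metric, two squashed one-loop conformal points with flux, and two solutions that admit no dilaton. One of the last two is a non-unimodular Yang–Baxter deformation. The negative result of Eghbali, Samadi and Rezaei-Aghdam for the deformed OSP(1|2) WZW model follows as a corollary. We then treat the integrable Yang–Baxter deformations with Wess–Zumino term on any simple Lie supergroup with an invariant metric. They solve the generalized equations if and only if the Killing form vanishes.

## 1 Introduction

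Yang–Baxter (YB) $\sigma$-models [2] are integrable deformations governed by a solution $R$ of the (modified) classical Yang–Baxter equation, (m)CYBE. A Wess–Zumino term was added in [3]. The resulting action was put in a compact form by Klimčík [4] and extended to a large class of $R$-operators by Hoare and Lacroix [5]. The prescription of [3] was carried over to supergroups in [6]. For Green–Schwarz strings, YB deformations solve the generalized supergravity equations (GSE) [7, 8], and unimodular ones solve the standard equations [9].

Eghbali, Samadi and Rezaei-Aghdam [1] recently classified the real r-matrices of $osp(1|2)$ and built the five corresponding families of deformed WZW backgrounds. Taking $I$ to be a combination of Killing supervectors of $G+B$, they found that the deformed backgrounds do not solve the graded GSE. They attributed this to the models not being of Green–Schwarz type. This leaves open whether OSP(1|2) carries other left-invariant solutions, and what happens on other supergroups.

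We answer both questions. Theorem 1 classifies the solutions in the full eleven-parameter space of left-invariant backgrounds on OSP(1|2), which contains all the families of [1]. It shows in particular that a non-unimodular r-matrix of [1] does give a solution when it is applied to a different undeformed metric. Theorem 2 covers the integrable models of [4, 5] on simple supergroups of any rank, and identifies the Killing form as the only obstruction.

Several earlier results are close to ours. The one-loop flow of the models of [3] on ordinary groups was computed in [10]. One-loop divergences of integrable models are known to be proportional to the Killing form [11], whose vanishing underlies the conformal invariance of the PSL$(n|n)$ model [12]. That YB deformations and Poisson–Lie duality generate solutions of the GSE is discussed in [13, 14], and for supergroups in [15]. These works make the existence half of Theorem 2 natural. The other half requires excluding every $I$ and $Z$, invariant or not. Einstein metrics on supergroups, without flux, were studied in [16], and we do not claim the Ricci-flat metric below as new. On a compact simple group every left-invariant Bismut–Ricci-flat pair is standard [17]. Theorem 1 shows that the analogous statement fails on OSP(1|2).

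The paper is organized as follows. Section 2 fixes the notation and rewrites the GSE. Section 3 contains the classification on OSP(1|2), and Section 4 treats general simple supergroups. Section 5 concludes.

## 2 Brief review of left-invariant backgrounds and the generalized equations

#### *Notations and basic definitions*

Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a finite-dimensional real Lie superalgebra with simple complexification. Let $\Omega$ be an even, non-degenerate, invariant, supersymmetric form on it, and let $T$ as a superscript denote the $\Omega$-transpose. We put
$$\vartheta(u,v,z)=\Omega([u,v],z),\qquad \operatorname{str}(\operatorname{ad}_u\operatorname{ad}_v)=C\,\Omega(u,v).$$
Formulas are written as for ordinary manifolds and are to be read with the Koszul sign rule, so that traces become supertraces. Elements of $\mathfrak g$ are identified with left-invariant vector fields. These have zero divergence in any left-invariant metric, since $\operatorname{str}\operatorname{ad}_u=0$.

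#### *Left-invariant backgrounds*

A left-invariant background is given by an even operator $E$ on $\mathfrak g$ and a real Wess–Zumino coefficient $\kappa$:
$$G(u,v)+B(u,v)=\Omega(u,Ev),\qquad H=dB+\kappa\vartheta, \tag{2.1}$$
with $G$ non-degenerate. The WZW model has $E=1$ and $\kappa=\pm1$.

Let $\nabla^\pm=\nabla\pm\frac12H$ be the metric connections with torsion, and set $O_1=E-\kappa$ and $O_2=E^T+\kappa$. The Koszul formula gives
$$(O_1+O_2)\nabla^+_uv=O_1[u,v]-[O_1u,v]+[u,O_2v],\qquad \nabla^-_vu=\nabla^+_uv-[u,v]. \tag{2.2}$$

#### *Graded generalized supergravity equations*

Define
$$\mathcal B_{\mu\nu}=\mathcal R_{\mu\nu}-\tfrac14H^2_{\mu\nu},\qquad D_{\mu\nu}=\tfrac12\nabla^\lambda H_{\lambda\mu\nu},\qquad S=\mathcal R-\tfrac1{12}|H|^2 .$$
The graded GSE of [1, Sec. 4] ask for even vector fields $I,Z$ and a constant $\Lambda$ such that
$$\mathcal B+\mathcal L_ZG=0,\qquad D=\iota_ZH+dI^\flat,\qquad \mathcal L_IG=0,\qquad dZ^\flat+\iota_IH=0, \tag{2.3}$$
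$$G(I,Z)=0,\qquad S+4\nabla\!\cdot(I+Z)-4|I+Z|^2=4\Lambda. \tag{2.4}$$
The standard equations are the case $I=0$. We only require a solution on some connected open set. Allowing odd constants in $I$ and $Z$ does not affect existence, because they can be set to zero.

The remaining condition of [1], that $I$ preserve a potential for $H$, is a choice of gauge. Omitting it only strengthens our non-existence statements. In our solutions $I$ is left-invariant, hence zero or nowhere zero, and $\mathcal L_IH=0$. Such a gauge therefore exists locally.

The Ricci tensors of $\nabla^\pm$ are $\mathrm{Ric}^\pm=\mathcal B\pm D$. For a one-form $U$ we have $2\nabla^\pm U=\mathcal L_UG+dU\mp\iota_UH$. Hence (2.3) is equivalent to
$$\mathrm{Ric}^\pm+2\nabla^\pm U_\pm=0,\qquad U_\pm=(Z\mp I)^\flat . \tag{2.5}$$
The condition $G(I,Z)=0$ becomes $|U_+|^2=|U_-|^2$. When $I$ and $Z$ are left-invariant, the second equation in (2.4) merely fixes $\Lambda$.

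## 3 Left-invariant solutions on OSP(1|2)

### 3.1 The backgrounds and their curvature

We use the normalization of [1], writing $h$ for the Cartan generator. Thus $\mathfrak g_0=sl(2,\mathbb R)$ has
$$[h,X_\pm]=\pm X_\pm,\qquad [X_+,X_-]=2h,\qquad \Omega(h,h)=\tfrac12,\qquad \Omega(X_+,X_-)=1,$$
and $\mathfrak g_1$ is a doublet. For $u,v\in\mathfrak g_0$, the trace of $\operatorname{ad}_u\operatorname{ad}_v$ is $4\Omega(u,v)$ on $\mathfrak g_0$ and $\Omega(u,v)$ on $\mathfrak g_1$. So $C=3$. With even indices $i,j$ and odd indices $\alpha,\beta$, we have
$$\vartheta_{uij}\vartheta_v{}^{ij}=-4\Omega(u,v),\qquad \vartheta_{u\alpha\beta}\vartheta_v{}^{\alpha\beta}=\Omega(u,v),\qquad \operatorname{ad}_u^2v=2\Omega(u,u)v-2\Omega(u,v)u. \tag{3.1}$$

The most general metric is $\Omega(\cdot,M\,\cdot)$ on $\mathfrak g_0$ and $y\,\Omega$ on $\mathfrak g_1$, where $M=M^T$ is invertible and $y\ne0$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the eigenvalues of $M$.

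An even two-form is described by a pair $(b_0,b_1)$ of elements of $\mathfrak g_0$, through $B(u,v)=\Omega(b_i,[u,v])$ for $u,v\in\mathfrak g_i$. The pair $(c,c)$ is the exact form $-d\,\Omega(c,\cdot)$. Only $b=b_1-b_0$ therefore matters, and the Jacobi identity gives
$$H|_{\mathfrak g_0}=\kappa\vartheta,\qquad H(u,q,q')=\vartheta\big((\kappa-\operatorname{ad}_b)u,q,q'\big)\quad(u\in\mathfrak g_0,\ q,q'\in\mathfrak g_1). \tag{3.2}$$
The eleven parameters are $(M,y,b,\kappa)$.

On a unimodular group, $\mathcal R=-\frac12C\,G^{AB}\Omega_{AB}-\frac14|[\cdot,\cdot]|^2$ [18, Ch. 7]. Put $W=\kappa^2-\operatorname{ad}_b^2$ on $\mathfrak g_0$. From (3.1) we obtain
$$G^{AB}\Omega_{AB}=\operatorname{tr}M^{-1}-\frac2y,\qquad |[\cdot,\cdot]|^2=-\frac{4\operatorname{tr}M^2}{e_3}+\frac{\operatorname{tr}M}{y^2}+2\operatorname{tr}M^{-1},$$
$$|H|^2=-\frac{12\kappa^2}{e_3}+\frac{3\operatorname{tr}(M^{-1}W)}{y^2}.$$
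The terms containing $e_3$ have three even indices. They are evaluated in a complex eigenbasis of $M$ and extend to all $M$ by continuity. Altogether,
$$S=\frac{e_1^2-4e_2+\kappa^2}{e_3}+\frac3y-\frac{e_1+\operatorname{tr}(M^{-1}W)}{4y^2}. \tag{3.3}$$
At the WZW point these formulas give $\mathcal R=-3/4$ and $\Lambda=S/4=-1/8$, in agreement with [1].

Left-invariant divergences vanish, so under left-invariant variations
$$\delta S=-\mathcal B^{\mu\nu}\delta G_{\mu\nu}+D^{\mu\nu}\delta B_{\mu\nu}.$$
Thus $\mathcal B=0$ exactly when $S$ is stationary in $y$ and $M$. The variation in $y$ gives
$$6y=e_1+\operatorname{tr}(M^{-1}W). \tag{3.4}$$
The gradient in $M$ is
$$\frac{4M-2e_1-(e_1^2-4e_2+\kappa^2)M^{-1}}{e_3}-\frac{1-M^{-1}WM^{-1}}{4y^2}.$$
Multiplying by $M$ on both sides and using the Cayley–Hamilton theorem, we find
$$p(M)=\frac{\operatorname{ad}_b^2}{4y^2},\qquad p(\zeta)=\Big(\frac{2e_1}{e_3}-\frac1{4y^2}\Big)\zeta^2-\frac{e_1^2+\kappa^2}{e_3}\,\zeta+4+\frac{\kappa^2}{4y^2}. \tag{3.5}$$

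Next write $D=(d_0,d_1)$. By (3.1),
$$D^{\mu\nu}\delta B_{\mu\nu}=-\frac{4\,\Omega(Md_0,\delta b_0)}{e_3}+\frac{\Omega(d_1,\delta b_1)}{y^2}.$$
On the other hand, (3.3) gives $\delta S=\Omega(w,\delta b)/y^2$ with $w=(\operatorname{tr}M^{-1}-M^{-1})b$. Hence
$$d_1=w,\qquad d_0=\frac{e_3}{4y^2}M^{-1}w. \tag{3.6}$$

### 3.2 Reduction to algebraic equations

We first show that *if (2.3) has a solution, then it has a left-invariant one.* Consider the superspace of triples $(s,U_+,U_-)$, with $s$ constant, that satisfy $s\,\mathrm{Ric}^\pm+2\nabla^\pm U_\pm=0$. A triple is determined by $s$ and its value at one point, so this space is finite-dimensional. The right-invariant vector fields make it a $\mathfrak g$-module, and $s$ is an invariant functional on it.

Finite-dimensional $osp(1|2)$-modules are completely reducible [19]. So if $s$ is not identically zero, there is an even invariant triple with $s=1$. The same argument applies to the submodule $U_+=U_-$, that is, to the standard equations.

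Now take $I,Z\in\mathfrak g_0$. In the notation of pairs,
$$dI^\flat=-(MI,MI),\qquad \iota_ZH=(\kappa Z,\ \kappa Z-[b,Z]).$$
The last two equations of (2.3) become
$$[\operatorname{ad}_I,M]=0,\qquad MZ=\kappa I,\qquad [b,I]=0. \tag{3.7}$$

If $I=0$, then $Z=0$, and (2.3) says that $\mathcal B=0$ and $w=0$.

If $I\neq0$, its centralizer in $\mathfrak g_0$ is $\mathbb RI$. Therefore $MI=tI$ for some $t\neq 0$, $Z=\kappa I/t$, and $b\in\mathbb RI$. In particular $Z$ is Killing, so again $\mathcal B=0$. The second equation of (2.3) reads $d_0=d_1=(\kappa^2-t^2)I/t$.

Comparing with (3.6), we conclude that (2.3) is solvable if and only if (3.4) and (3.5) hold together with one of the following conditions.

**(A)** $w=0$. Then $I=Z=0$ is a solution.

**(B)** $w\neq0$, $[\operatorname{ad}_b,M]=0$, $Mb=tb$, $e_3=4ty^2$ and $t^2\ne\kappa^2$. Then a solution is
$$I=\frac{t\,w}{\kappa^2-t^2},\qquad Z=\frac{\kappa\,w}{\kappa^2-t^2}, \tag{3.8}$$
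and there is no solution with $I=0$.

### 3.3 Inequivalent solutions

Write $M=(t;x)$ when $M$ equals $t$ on a non-null line, called the axis, and $x$ on the orthogonal plane. Suppose that $b$ lies on the axis, and put
$$T=t+\kappa^2/t,\qquad m=\kappa^2-2\Omega(b,b).$$
Equation (3.5) on the axis, equation (3.5) on the plane, and equation (3.4) become, in this order,
$$(t^2-\kappa^2)(x^2-4y^2)=0,\qquad 2-\frac Tx=\frac{x^2-m}{4y^2},\qquad 6y=T+2x+\frac{2m}x. \tag{3.9}$$
If $x=2\sigma y$ with $\sigma=\pm1$, the second equation gives $T=x+m/x$. The system is then equivalent to
$$m=(\sigma-1)x^2,\qquad T=\sigma x. \tag{3.10}$$
We are free to rescale $(E,\kappa)$ by any non-zero real number. The row numbers below refer to the table in Theorem 1.

#### 3.3.1 The case $b=0$

The constant term of $p$ is positive, so $p\ne0$. Thus the minimal polynomial of $M$ has degree at most two. It has a real root, because $\mathfrak g_0$ has odd dimension. Hence either $M=(t;x)$, or $M=x+n$ with $n^2=0\ne n$.

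Let $M=(t;x)$, so that $m=\kappa^2\ge0$. If $x^2=4y^2$, then (3.10) forces $\sigma=1$, $\kappa=0$ and $t=x=2y$. This is row 2.

Otherwise $t^2=\kappa^2$, and we rescale to $t=1$. Then (3.9) becomes
$$3y=1+x+x^{-1},\qquad (x-1)\big(8y^2-x(x+1)\big)=0.$$
The root $x=1$ is row 1. In the second factor, eliminating $y$ gives $9x^3(x+1)=8(x^2+x+1)^2$, that is,
$$(x+2)(x^3-9x^2-6x-4)=0. \tag{3.11}$$
The cubic equals $x^2(x-9)-6x-4=x^3-(3x+1)^2-3$. It is therefore negative for $x\le9$, and it is increasing for $x\geq9$. It has exactly one real root $\xi$, and $9<\xi<10$. We obtain rows 3 and 4.

Finally let $M=x+n$. The invariants of $M$ are those of the scalar $x$, and $p(M)=p(x)+p'(x)n$. So the scalar $x$ must itself be a solution, namely row 1 or row 2, and $p'(x)$ must vanish. But in these rows $p'(1)=3/2$ and $p'(1)=1$, respectively. This case does not occur.

#### 3.3.2 The case $b\ne0$, $w=0$

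Here $Mb=tb$ with $1/t=\operatorname{tr}M^{-1}$. The other two eigenvalues of $M$ are therefore $\pm x$ for some non-zero $x\in\mathbb C$, and $e_1=t$.

If $b$ is non-null, $\operatorname{ad}_b^2$ is a scalar on $b^\perp$. If $b$ is null, $\operatorname{ad}_b^2$ is nilpotent. In both cases (3.5) implies $p(x)=p(-x)$. This means $t^2+\kappa^2=0$, which is impossible.

#### 3.3.3 The case $w\neq0$

The symmetric operators commuting with $\operatorname{ad}_b$ are $M=x+\mu\operatorname{ad}_b^2$. Condition (B) then gives $x^2=4y^2$, and we have $w=2b/x$.

Suppose first that $b$ is null. Then $t=x$ and $p(M)=p(x)+\mu p'(x)\operatorname{ad}_b^2$, while (3.4) does not depend on $b$ or $\mu$. The scalar $x$ must therefore be the solution in row 2. With $x=1$, equation (3.5) gives $\mu=1$, and (3.8) gives $I=-2b$ and $Z=0$. Every null vector is conjugate to $\pm X_-$, so this is row 5.

Suppose next that $b$ is non-null. Then (3.10) reads
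$$2\Omega(b,b)=\kappa^2+(1-\sigma)x^2,\qquad x=\sigma(t+\kappa^2/t),\qquad y=\sigma x/2. \tag{3.12}$$
Thus $\Omega(b,b)>0$, and we may take $b\in\mathbb Rh$. If $\kappa=0$, then $\sigma=-1$, and we obtain row 6.

If $\kappa\ne0$, the fields (3.8) solve (2.3) but have $G(I,Z)=\kappa\,\Omega(I,I)\ne0$. It remains to show that no other choice of $I$ and $Z$ can do better. By (2.5), two choices differ by even $\nabla^\pm$-parallel fields. On $\mathfrak g_0$, formula (2.2) gives
$$\nabla^+_h=\frac{2x-t+\kappa}{2x}\operatorname{ad}_h,\qquad \nabla^+_{X_\pm}h=\mp\frac{t+\kappa}{2x}X_\pm,$$
$$\nabla^+_{X_\pm}X_\mp=\pm\frac{t+\kappa}{t}h,\qquad \nabla^+_{X_\pm}X_\pm=0.$$
The curvature operators are therefore
$$R^+(h,X_\pm)=\pm\frac{\kappa-t}{2x}\,\nabla^+_{X_\pm}.$$
Since $t^2\ne\kappa^2$, their kernels in $\mathfrak g_0$ are $\mathbb RX_+$ and $\mathbb RX_-$. The value of an even parallel field at a point lies in both kernels, so the field vanishes. The same holds for $\nabla^-$, with $\kappa\to-\kappa$. Thus (3.8) is the only solution of (2.3), and (2.4) fails.

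All cases are now exhausted, and we have proved the following theorem.

**Theorem 1.** *A left-invariant background on OSP(1|2) solves the graded GSE, for some $I$, $Z$ and $\Lambda$, if and only if it appears in the following table, up to automorphisms, closed shifts of $B$ and overall rescaling.*

| | $M$ | $y$ | $b$ | $\kappa$ | $I$ |
|---|---|---|---|---|---|
| 1 | $1$ | $1$ | $0$ | $\pm1$ | $0$ |
| 2 | $1$ | $1/2$ | $0$ | $0$ | $0$ |
| 3 | $(1;-2)$ | $-1/2$ | $0$ | $\pm1$ | $0$ |
| 4 | $(1;\xi)$ | $(1+\xi+\xi^{-1})/3$ | $0$ | $\pm1$ | $0$ |
| 5 | $1+\operatorname{ad}_b^2$ | $1/2$ | $\pm X_-$ | $0$ | $-2b$ |
| 6 | $(1;-1)$ | $1/2$ | $\sqrt2\,h$ | $0$ | $2b$ |

*Here $\xi$ is the real root of $\xi^3=9\xi^2+6\xi+4$. The axis is $h$ or $X_+-X_-$ in rows 3 and 4, and it is $h$ in row 6. In every row, a solution is given by the listed $I$ with $Z=0$ and $\Lambda=S/4-G(I,I)$. Rows 1–4 solve the standard equations with constant dilaton. Rows 5 and 6 do not solve them for any dilaton.*

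Row 1 is the WZW model, and row 2 is Ricci-flat. Rows 3 and 4 are not the WZW model in other coordinates, since the squashed metric that they induce on the body does not have constant curvature.

The two families (3.12) with $\kappa\neq0$ and $t^2\neq\kappa^2$ fail only the condition $G(I,Z)=0$. They become solutions on OSP$(1|2)\times\mathbb R$. It suffices to add $\partial_\varphi$ to $I$ and $-\kappa\,\Omega(I,I)\,\partial_\varphi$ to $Z$, where $\varphi$ is the flat coordinate.

### 3.4 YB deformed backgrounds

Each $R$-operator of [1] satisfies $R^3=-\omega R$ and acts as $\operatorname{ad}_{c_i}$ on $\mathfrak g_i$, with $c_0\neq0$ and $2\Omega(c_0,c_0)=-\omega$. From the matrices given there we read off:

- for $r_{i,\epsilon}$: $c_0=-\frac\epsilon2X_-$ and $c_1=0$;
- for $r_{ii,\epsilon}$: $c_0=-\frac\epsilon2X_-$ and $c_1=2c_0$;
- for $r_\omega$: $c_0=\frac12(X_+-\omega X_-)$ and $c_1=2c_0$.

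The deformed action of [1] has $E=1+\eta^2(\omega+R^2)-\tilde AR$. In our variables this is
$$Mu=u-2\eta^2\,\Omega(c_0,u)\,c_0,\qquad y=1,\qquad b=\tilde A(c_1-c_0).$$
In particular $y$ is an eigenvalue of $M$. In the table this happens only in row 1, since $3<y<4$ in row 4.

**Corollary.** *A background of [1] solves the graded GSE, for some $I$, $Z$ and $\Lambda$, if and only if $\eta=\tilde A=0$ and $\kappa=\pm1$.*

Now let $E_0$ be the Ricci-flat background of row 2. Its YB deformation by $r_{i,\epsilon}$ is $E=(E_0^{-1}+R)^{-1}$. This equals $1-\operatorname{ad}_{c_0}+\operatorname{ad}_{c_0}^2$ on $\mathfrak g_0$ and $1/2$ on $\mathfrak g_1$. It is the background of row 5 with $b=-c_0$, up to an automorphism rescaling $b$.

So the non-unimodular r-matrix $\epsilon\,h\wedge X_-$ does produce a solution on OSP(1|2), with $I=-\epsilon X_-$. This agrees with the general mechanism of [13] and is an independent check of (3.5) and (3.6).

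## 4 Non-unimodularity and the Killing form on simple Lie supergroups

We return to a general $\mathfrak g$ as in Section 2. Ordinary simple Lie algebras are included.

### 4.1 The deformed backgrounds

Let $\Theta$ be an even orthogonal operator that satisfies, for some constant $\nu$,
$$\vartheta(\Theta u,\Theta v,\Theta z)-\vartheta(\Theta u,v,z)-\vartheta(u,\Theta v,z)-\vartheta(u,v,\Theta z)+\nu\,\vartheta(u,v,z)=0. \tag{4.1}$$
This is the integrability identity of [5]. The YB deformed background of [4, 5] is
$$E=\kappa\,\frac{\lambda\Theta+1}{\lambda\Theta-1}. \tag{4.2}$$
We assume that $\kappa\ne0$, that $\lambda\ne0,\pm1$ is real, that $\lambda+\lambda^{-1}\ne\nu$, and that $\lambda\Theta-1$ is invertible. The WZW model is the limit $\lambda\to\infty$.

The main examples are $\Theta=e^{\rho R}$, where $R$ is an even skew solution of
$$[Ru,Rv]-R([Ru,v]+[u,Rv])=\omega[u,v]$$
such that $\vartheta$ vanishes on the image of $R+c$, with $c^2=-\omega$. For Lie algebras this is the solvability hypothesis of [5]. It holds whenever that image lies in a Borel subalgebra, as it does for Drinfeld–Jimbo and Jordanian r-matrices.

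To verify (4.1) in the graded case, let $R_k$ insert $R$ in the $k$-th slot of $\vartheta$, and put $\Sigma=R_1+R_2+R_3$. The two hypotheses on $R$ give
$$(R_1R_2+R_1R_3+R_2R_3)\vartheta=-c^2\vartheta,\qquad R_1R_2R_3\vartheta=-c^2\Sigma\,\vartheta .$$
So, acting on $\vartheta$, the symmetric functions of $(R_1,R_2,R_3)$ equal those of $(\Sigma,c,-c)$. In particular $\sum_ke^{\rho R_k}\vartheta=(e^{\rho\Sigma}+2\cosh\rho c)\vartheta$, which is (4.1) with $\nu=2\cosh\rho c$.

### 4.2 The Ricci tensors

For the background (4.2), the operators $O_i$ are invertible. We set
$$Q_1=O_1^{-1}=\frac{\lambda\Theta-1}{2\kappa},\qquad Q_2=O_2^{-1}=\frac{1-\lambda^{-1}\Theta}{2\kappa},$$
$$a=\frac{\lambda+\lambda^{-1}-\nu}{2\kappa(\lambda-\lambda^{-1})}\neq0,\qquad P_i=Q_i-a.$$
Consider the identity
$$Q_2[P_1Y_1,Y_2]+Q_1[Y_1,P_2Y_2]=[Q_1Y_1,Q_2Y_2]\qquad(Y_1,Y_2\in\mathfrak g). \tag{4.3}$$
Expanding it in $\Theta$ and pairing with $\Theta z$ gives (4.1), so it holds.

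Put $Y_1=O_1u$ and $Y_2=O_2v$. By (4.3), the solution of (2.2) is
$$\nabla^+_uv=Q_2[P_1Y_1,Y_2],\qquad \nabla^-_vu=Q_1[P_2Y_2,Y_1]. \tag{4.4}$$

By definition, $\mathrm{Ric}^+(u,v)$ is the supertrace of
$$z\mapsto\nabla^+_z\nabla^+_uv-\nabla^+_u\nabla^+_zv-\nabla^+_{[z,u]}v .$$
The first term contributes the divergence of a left-invariant field, which is zero. The other two combine by cyclicity and (2.2) into
$$\mathrm{Ric}^+(u,v)=-\operatorname{str}\big(z\mapsto\nabla^+_{\nabla^-_zu}v\big)=-\operatorname{str}\big(\operatorname{ad}_{Y_2}P_1\operatorname{ad}_{Y_1}P_2\big).$$
The first equality is a case of the generalized Ricci formula of [14].

Read as an operator identity in $Y_2$, equation (4.3) says
$$P_1\operatorname{ad}_{Y_1}P_2=a^2\operatorname{ad}_{Y_1}+[\operatorname{ad}_{P_1Y_1},P_2].$$
With $\tau_i(z)=\operatorname{str}(Q_i\operatorname{ad}_z)$, it follows that
$$\mathrm{Ric}^+(u,v)=-a^2C\,\Omega(Y_1,Y_2)+\tau_2(O_2\nabla^+_uv).$$
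Introduce the left-invariant one-forms $U^0_+=\frac12\tau_2\circ O_2$ and $U^0_-=\frac12\tau_1\circ O_1$. Then
$$(\mathrm{Ric}^++2\nabla^+U_+^0)(u,v)=-a^2C\,\Omega(O_1u,O_2v). \tag{4.5}$$
The same formula holds for $\nabla^-$ and $U^0_-$, with the labels 1 and 2 exchanged.

### 4.3 Non-vanishing Killing form

Let $C\ne0$, and suppose that (2.5) has a solution. After a left translation, we may assume that it is defined near the identity. Write $U_+-U_+^0=\Omega(\phi,O_2\,\cdot)$, where $\phi$ is a $\mathfrak g$-valued function. By (4.4) and (4.5),
$$u\cdot\phi+[Nu,\phi]=\tfrac12a^2C\,O_1u\quad\text{for all }u\in\mathfrak g,\qquad N=P_1O_1. \tag{4.6}$$

There is no constant solution $\phi\in\mathfrak g_0$. Indeed, such a solution would give $-\operatorname{ad}_\phi N=\frac12a^2C\,O_1$. On $\mathfrak g_0$ the right side is invertible, whereas $\operatorname{ad}_\phi$ is singular. We now show that any solution would produce a constant one. Complete reducibility is not available in general, so a different argument is needed.

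Let $\mathcal P$ be the space of solutions of the homogeneous version of (4.6). Evaluation at the identity embeds $\mathcal P$ in $\mathfrak g$. Let $\hat u$ be the right-invariant field equal to $u$ at the identity. The operators $-\hat u$ represent $\mathfrak g$ on $\mathcal P$, and by (4.6) this representation is $\psi\mapsto[Nu,\psi]$.

The map $\gamma(u)=-\hat u\cdot\phi$ is a one-cocycle with values in $\mathcal P$. If it is the coboundary of $\psi\in\mathcal P$, then $\phi-\psi$ is a constant solution. Since $\mathfrak g$ is simple, there are two possibilities.

- The representation is trivial. Then $\gamma$ vanishes on $[\mathfrak g,\mathfrak g]=\mathfrak g$.
- The representation is faithful. Then $N$ is injective, hence bijective, so $\mathcal P$ is a non-zero ideal and equals $\mathfrak g$. It follows that $N$ is an automorphism and that $\gamma\circ N^{-1}$ is a derivation. All derivations are inner when the Killing form is non-degenerate [20], so $\gamma$ is a coboundary.

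In both cases we reach a contradiction. Hence (2.3) has no solution.

### 4.4 Vanishing Killing form

Let $C=0$. By (4.5), the forms $U^0_\pm$ solve (2.5). It remains to prove that they have equal norms.

With dual bases $T_A$ and $T^A$, define
$$\varrho=[\Theta T_A,T^A],\qquad\text{so that}\qquad \Omega(\varrho,z)=\operatorname{str}(\Theta\operatorname{ad}_z).$$
Then
$$U_+^0=-\tfrac12\Omega\big(\varrho,(\lambda-\Theta)^{-1}\,\cdot\,\big),\qquad U_-^0=\tfrac\lambda2\,\Omega\big(\varrho,(\lambda\Theta-1)^{-1}\,\cdot\,\big). \tag{4.7}$$
The metric is given by the operator
$$\frac{O_1+O_2}2=\frac{\kappa(\lambda^2-1)\,\Theta}{(\lambda\Theta-1)(\lambda-\Theta)}=\frac{\lambda^2-1}{4\kappa}\,O_1^TO_1=\frac{\lambda^2-1}{4\kappa\lambda^2}\,O_2^TO_2 .$$
Therefore $I=\Theta\varrho/4\kappa$, and both norms $|U^0_\pm|^2$ are multiples of $\Omega(\varrho,\varrho)$. We show that this number is zero, in analogy with the strange formula of Freudenthal and de Vries.

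Let $f(A_1,A_2,A_3)$ be the full contraction of $\vartheta(A_1\cdot,A_2\cdot,A_3\cdot)$ with $\vartheta$. It is symmetric in its arguments and is unchanged when all three are transposed. Moreover $f(A,1,1)=-C\operatorname{str}A=0$.

Insert $(A_1,A_2,A_3)$ into the three slots of (4.1) and contract with $\vartheta$. The choices $(1,1,1)$, $(\Theta^{-1},\Theta^{-1},\Theta^{-1})$ and $(\Theta^{-1},1,1)$ give, in turn,
$$f(\Theta,\Theta,\Theta)=0,\qquad 3f(\Theta,\Theta,1)=\nu f(\Theta,\Theta,\Theta),\qquad 2f(\Theta,\Theta^{-1},1)=f(\Theta,\Theta,1).$$
All three quantities thus vanish. Finally, the Jacobi identity applied to $\Omega([\Theta T_A,\Theta T_B],[T^A,T^B])$ gives
$$\Omega(\varrho,\varrho)=f(\Theta,\Theta,1)-f(\Theta,\Theta^{-1},1)=0 .$$
Together with Section 4.3, this proves the second theorem.

**Theorem 2.** *Let $\mathfrak g$ be a real Lie superalgebra with simple complexification and an even invariant metric. A YB deformed background (4.2) solves the graded GSE, for some $I$, $Z$ and $\Lambda$, if and only if the Killing form of $\mathfrak g$ vanishes. In that case (4.7) is a solution, with $I=\Theta\varrho/4\kappa$. If moreover $\varrho=0$, the standard equations hold with constant dilaton.*

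Among the basic classical superalgebras, the Killing form vanishes exactly for $psl(n|n)$, $osp(2n+2|2n)$ and $D(2,1;\alpha)$ [20]. On these, non-unimodular deformations solve the GSE although the models are not Green–Schwarz strings. When $\Theta=e^{\rho R}$ and $R^3=-\omega R$, the skew part of $\Theta$ is a multiple of $R$. Then $\varrho$ is a multiple of $r^{AB}[T_A,T_B]$, the vector whose vanishing defines unimodularity.

On the other basic classical superalgebras, including every $osp(1|2n)$, no deformation (4.2) solves the GSE, whether it is unimodular or not.

## 5 Conclusions

We have solved the graded GSE on the whole space of left-invariant OSP(1|2) backgrounds. The classification confirms the negative result of [1] without any ansatz for $I$ or any choice of gauge for $B$. It also shows that OSP(1|2) carries two squashed one-loop conformal backgrounds and two classes of solutions that require $I\neq0$.

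For the integrable deformations (4.2) on general simple supergroups, solvability of the GSE is decided by the Killing form alone. Non-unimodularity enters only through the vector $I$.

All our statements concern the one-loop equations. Whether rows 3 and 4 of Theorem 1 extend to exact conformal field theories remains open.

## References

[1] A. Eghbali, Y. Samadi, A. Rezaei-Aghdam, *Yang-Baxter deformations of the OSP(1|2) WZW model*, arXiv:2512.08315.

[2] C. Klimčík, *Yang-Baxter σ-models and dS/AdS T-duality*, hep-th/0210095.

[3] F. Delduc, M. Magro, B. Vicedo, *Integrable double deformation of the principal chiral model*, arXiv:1410.8066.

[4] C. Klimčík, *Dressing cosets and multi-parametric integrable deformations*, arXiv:1903.00439; *Strong integrability of the bi-YB-WZ model*, arXiv:2001.05466.

[5] B. Hoare, S. Lacroix, *Yang-Baxter deformations of the principal chiral model plus Wess-Zumino term*, arXiv:2009.00341.

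[6] A. Eghbali, T. Parvizi, A. Rezaei-Aghdam, *Yang-Baxter deformation of WZW model based on Lie supergroups: the cases of GL(1|1) and (C³+A)*, arXiv:2212.13813.

[7] G. Arutyunov, S. Frolov, B. Hoare, R. Roiban, A. A. Tseytlin, *Scale invariance of the η-deformed AdS₅×S⁵ superstring, T-duality and modified type II equations*, arXiv:1511.05795.

[8] L. Wulff, A. A. Tseytlin, *Kappa-symmetry of superstring sigma model and generalized 10d supergravity equations*, arXiv:1605.04884.

[9] R. Borsato, L. Wulff, *Target space supergeometry of η and λ-deformed strings*, arXiv:1608.03570.

[10] S. Demulder, S. Driezen, A. Sevrin, D. C. Thompson, *Classical and quantum aspects of Yang-Baxter Wess-Zumino models*, arXiv:1711.00084.

[11] N. Levine, *Universal 1-loop divergences for integrable sigma models*, arXiv:2209.05502.

[12] M. Bershadsky, S. Zhukov, A. Vaintrob, *PSL(n|n) sigma model as a conformal field theory*, hep-th/9903180.

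[13] I. Bakhmatov, E. Ó Colgáin, M. M. Sheikh-Jabbari, H. Yavartanoo, *Yang-Baxter deformations beyond coset spaces (a slick way to do TsT)*, arXiv:1803.07498.

[14] P. Ševera, F. Valach, *Courant algebroids, Poisson-Lie T-duality, and type II supergravities*, arXiv:1810.07763.

[15] D. Butter, F. Hassler, C. N. Pope, H. Zhang, *Generalized dualities and supergroups*, arXiv:2307.05665.

[16] H. An, Z. Yan, S. Zhang, *Invariant Einstein metrics on basic classical Lie supergroups*, arXiv:2508.20639; Y. Zhang, M. D. Gould, A. Pulemotov, J. Rasmussen, *Einstein metrics on homogeneous superspaces*, arXiv:2411.13864.

[17] Z. Chen, J. Yu, H. Chen, J. Ni, *Generalized scalar curvature and Ricci flow on compact Lie groups*, arXiv:2610.03795.

[18] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[19] D. Ž. Djoković, G. Hochschild, *Semisimplicity of 2-graded Lie algebras, II*, Illinois J. Math. 20 (1976) 134.

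[20] V. G. Kac, *Lie superalgebras*, Adv. Math. 26 (1977) 8.
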